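\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbf C}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}
\newcommand{\s}{\hat{\mathbf s}}
\newcommand{\ax}{\boldsymbol\nu}
\newcommand{\G}{\mathcal G}
\newcommand{\Act}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\pd}{\partial}

\begin{document}

\title{Trace formulae for spin-orbit interaction, uniform in spin and coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the density of states of $\hat H_0+\hbar\kappa\,\s\cdot\hat\C$ when both the spin $s$ and the coupling $\kappa$ may grow as $\hbar\to0$. For nondegenerate, nonresonant orbits we prove that the trace formula in the extended phase space holds with error $O(\hbar\kappa^2)$. One constant serves for all spins with $\hbar\kappa^2(s+1/2)$ small, and arbitrary mode-conversion points are allowed. The bound is sharp: at spin $1/2$ the formula can fail as soon as $\hbar\kappa^2$ stays away from zero. We prove two formulae that take over from there. One has a quadratic exponential sum as its modulation factor. The other is a sum over polarizations, uniform in $s$, which includes the no-name phase.
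\end{abstract}

\section{Introduction}

Spin-orbit interaction shapes the shell structure of nuclei and quantum dots, and periodic orbit theory is a standard tool for describing that structure. For the Hamiltonian
\begin{equation}\label{H}
 \hat H=\hat H_0+\hbar\kappa\,\s\cdot\hat\C
\end{equation}
with spin $s$, trace formulae are known in three separate limits. Bolte and Keppeler \cite{BK} let $\hbar\to0$ at fixed $s$ and $\kappa$, and found that each orbit of $H_0$ is weighted by a character of SU(2). At fixed $s$ and $\hbar\kappa$, the theory of Littlejohn and Flynn \cite{LF} leads to a sum over polarizations \cite{FG,BK}, provided the orbits avoid the mode-conversion points $\C=0$. At fixed $\kappa$ and $\hbar s$, the work of Guillemin, Taylor and Uribe \cite{GU} gives a sum over orbits of the particle coupled to a classical spin; see also \cite{RAT}. The rigorous results on wave packets and observables in \cite{BG,GLT} likewise keep either $s$ or $\hbar s$ fixed.

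Pletyukhov, Amann, Mehta and Brack \cite{PAMB} proposed to use the coupled motion in the extended phase space at finite spin too. Bolte, Glaser and Keppeler objected that this requires $s\to\infty$ \cite{BGK}. Pletyukhov and Zaitsev \cite{PZ}, building on \cite{Z}, then argued from the path integral that the formula holds for every spin at weak, intermediate and strong coupling. Their argument has no error estimate. It also leaves out the no-name phase of \cite{LF}, and leaves unexplained an energy shift seen in their numerical results.

We show that the accuracy of their formula is governed by $\hbar\kappa^2$ rather than by $1/s$. Put
\[
 j=s+\tfrac12,\qquad \mu=\hbar\kappa^2,\qquad \kappa\ge1 .
\]
Our main result, Theorem \ref{tEPS}, proves the formula with error $O(\mu)$ whenever $\mu j$ is below a fixed constant and the spin rotation along the orbits is nontrivial. At fixed $\kappa$ this is an error $O(\hbar)$ for all spins from $1/2$ up to order $1/\hbar$. A solvable model shows that the error is attained. At finite spin the formula therefore breaks down at $\kappa\sim\hbar^{-1/2}$, where the interaction energy is still small. Theorem \ref{tGauss} gives the correct formula at that threshold, including mode conversion. Theorem \ref{tAd} gives it at stronger coupling, uniformly in the spin, for orbits that avoid the zeros of $\C$.

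Several ideas are borrowed. The character appears under the orbital path integral in \cite{PZ}. Lifting the problem to the group is the method of \cite{GU}, and characters are treated semiclassically in \cite{Cr}. The shift $s\to s+1/2$ is familiar for spin propagators \cite{SPG}. Theorem \ref{tAd} refines the diagonalization of \cite{LF,PST}. A second-order formula along the lines of \cite{BCL} was asked for in \cite{PZ}, and for self-retracing orbits it was expected in \cite{BAPZ} to change only phases.

Section \ref{s2} recalls the spinless trace formula and inserts a rapidly varying weight into it. Section \ref{s3} expresses the trace over spin as such a weight. The three trace formulae are obtained in Secs.\ \ref{s41}--\ref{s43} and compared in Sec.\ \ref{s44}. Section \ref{s5} treats two solvable models and the Rashba quantum dot. Two longer proofs are placed in the appendices.

\section{Weighted trace formula without spin}\label{s2}

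Write $X=(q,p)\in\mathbb R^{2d}$, and let hats denote Weyl quantization. We use the standard semiclassical calculus, including the theorems of Egorov and Beals \cite{Zw}. The real symbol $H_0$ grows like $|X|^2$, and its derivatives of order two and higher are bounded. Its flow is $\phi_t$, and $U_0(t)=e^{-it\hat H_0/\hbar}$. Constants $K$ and $O$-terms are independent of $\hbar$, $\kappa$ and $s$, unless $s$ is said to be fixed.

Fix a regular value $E$ of $H_0$, a compact interval $I\subset(0,\infty)$ whose ends are not periods, and a smooth function $f$ supported inside $I$. We study
\[
 \G[\hat H]=\mathrm{Tr}\int f(t)\,e^{i(E-\hat H)t/\hbar}\,dt .
\]
The part of the oscillating density of states with periods in the window $f$ is $(\pi\hbar)^{-1}\mathrm{Re}\,\G$.

\emph{We assume throughout that every periodic orbit $\gamma$ of $H_0$ with energy $E$ and period in $I$ is nondegenerate.} This means $\det(\widetilde M-1)\ne0$ for its stability matrix $\widetilde M$. There are then finitely many such orbits, repetitions included. Gutzwiller's formula, in its rigorous form \cite{Gu}, states that
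\begin{equation}\label{gutz}
 \G[\hat h]=\sum_\gamma G_\gamma[h]+O(\hbar),\qquad
 G_\gamma[h]=\frac{f(T)\,T_{ppo}}{|\det(\widetilde M-1)|^{1/2}}\,
 e^{i\Act/\hbar-i\pi\sigma_\gamma/2}.
\end{equation}
Here $h-H_0$ is small in $C^2$ and bounded with all derivatives. The period $T$, primitive period $T_{ppo}$, action $\Act$ and matrix $\widetilde M$ refer to the orbit of $h$ that continues $\gamma$, and $\sigma_\gamma$ is the Maslov index. The proof is by stationary phase, so the formula holds orbit by orbit and uniformly in $h$.

Take $\zeta\in C_c^\infty$ equal to $1$ near the energy shell. Let $A(t)$ be operators of norm $O(\hbar^{-K})$ with left symbols $v_t(q,p)=e^{-ipq/\hbar}A(t)e^{ipq/\hbar}$, and put
\[
 \mathcal T[A]=\int f(t)\,e^{iEt/\hbar}\,\mathrm{Tr}\,[\hat\zeta\,U_0(t)A(t)]\,dt .
\]
Insert the usual oscillatory integrals for the kernel of $\hat\zeta U_0(t)$. Up to $O(\hbar^\infty)$, this turns $\mathcal T[A]$ into a finite sum of integrals
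\begin{equation}\label{osc}
 \hbar^{-n/2}\int_{\mathbb R^{1+n}} b(z)\,v_t(q,p)\,e^{i\Phi(z)/\hbar}\,dz .
\end{equation}
The variables $z$ include $t,q,p$, the amplitude $b$ has small support, and $b,\Phi$ are the same as for $A=1$. The critical set of $\Phi$ is empty or is an arc of an orbit $\gamma$, with nondegenerate transverse Hessian. In the latter case we use coordinates $z=(\tau,x)$ in which the arc is $x=0$.

\begin{lemma}\label{l1}
Let $\mu=\hbar\kappa^2\le1$ and $v=ae^{iw/\hbar}$, with $w$ real and
\begin{equation}\label{class}
 |\pd^\alpha_{t,X}a|\le K_\alpha\kappa^{|\alpha|},\qquad
 |\pd^\alpha_{t,X}w|\le K_\alpha\lambda\,\kappa^{|\alpha|-2}.
\end{equation}
Fix a small $r>0$. If $\lambda$ is small enough, the following hold.

(a) For $R\ge r$, the region $|x|\ge R/\kappa$, smoothly cut off, contributes $O((\mu/R)^N)$ to \eqref{osc} for every $N$. Integrals with no critical arc are $O(\hbar^\infty)$.

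(b) Up to $O(\mu)$, \eqref{osc} is the leading term of stationary phase in $x$ for the phase $\Phi+w$, integrated over $\tau$.
\end{lemma}

\begin{proof}
Put $x=y/\kappa$. Then $\hbar^{-n/2}dx=\mu^{-n/2}dy$, and the phase is $F/\mu$ with $F=\kappa^2(\Phi+w)$. The $y$-derivatives of $a$ are bounded, as are those of $F$ of order at least two. Moreover $|\nabla_yF|\ge|y|/K-K\lambda$. For $|y|\ge r$ each integration by parts therefore gains $\mu/|y|$. If there is no critical arc, each one gains $\hbar\kappa\le\hbar^{1/2}$.

For $|y|\le2r$ the Hessian of $F$ is within $K(r+\lambda)$ of the transverse Hessian of $\Phi$. There is thus one critical point, uniformly nondegenerate, and stationary phase with parameter $\mu$ gives (b).
\end{proof}

\section{Spin characters and the trace over spin}\label{s3}

We always take $\hbar\kappa j$ small, so that $\hat H-E$ is elliptic away from the energy shell. Changing $\C$ there alters $\G$ by $O(\hbar^\infty)$. We therefore assume $\C\in C_c^\infty$, which also covers the linear fields of Sec.\ \ref{s5}.

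Write $e^{-it\hat H/\hbar}=U_0(t)V(t)$, and let $\mathrm{tr}$ be the trace over spin. Then
\begin{equation}\label{V}
 i\dot V=\kappa\,\s\cdot\hat\C_t\,V,\qquad
 \G[\hat H]=\mathcal T[\mathrm{tr}\,V]+O(\hbar^\infty),
\end{equation}
where $\hat\C_t=U_0(-t)\hat\C U_0(t)$ has the symbol $\C_t=\C\circ\phi_t+O(\hbar^2)$.

An element $g\ne\pm1$ of SU(2) has the form $\exp(-i\eta\,\ax\cdot\boldsymbol\sigma/2)$, with angle $\eta(g)\in(0,2\pi)$ and unit axis $\ax(g)$. We set $\eta(1)=0$ and $\eta(-1)=2\pi$. Let $\mathsf R(g)$ be the corresponding rotation and $D(g)$ the spin-$s$ matrix. The character is
\begin{equation}\label{weyl}
 \chi_s(g)=\frac{\sin j\eta}{\sin(\eta/2)}
 =\sum_\pm\frac{\pm i\,e^{\mp ij\eta}}{2\sin(\eta/2)} .
\end{equation}
Near $\pm1$ we use Kirillov's form instead:
\begin{equation}\label{kir}
 \chi_s(\pm e^{-i\mathbf x\cdot\boldsymbol\sigma/2})
 =(\pm1)^{2s}\frac{|\mathbf x|}{\sin(|\mathbf x|/2)}\,\frac j{4\pi}
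 \int_{\mathbb S^2}e^{ij\n\cdot\mathbf x}\,d\n .
\end{equation}

In the extended phase space, a classical spin $S\n$ with $|\n|=1$ has the Hamiltonian $\mathcal H=H_0+\kappa S\,\n\cdot\C$ and the equations of motion
\begin{equation}\label{eom}
 \dot q=\pd_p\mathcal H,\qquad \dot p=-\pd_q\mathcal H,\qquad
 \dot\n=\kappa\,\C\times\n .
\end{equation}
We allow $S$ to have either sign. Along a trajectory, define $\Gamma_t\in\mathrm{SU}(2)$ by $\dot\Gamma=-\frac i2\kappa\,\C\cdot\boldsymbol\sigma\,\Gamma$ and $\Gamma_0=1$, so that $\n(t)=\mathsf R(\Gamma_t)\n(0)$. For an orbit $\gamma$ of $H_0$ with period $T$, put $\eta_\gamma=\eta(\Gamma_T)$.

The spin can be moved from the equation into the initial condition. Define
\begin{gather*}
 u_t(q,g)=\mathrm{tr}\,[D(g)^{-1}V(t)]\,e^{ipq/\hbar},\\
 (L_au)(g)=-i\frac d{dx}u(e^{-ix\sigma_a/2}g)\Big|_{x=0}.
\end{gather*}
Since $L_aD(g)^{-1}=D(g)^{-1}\hat s_a$, we have exactly
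\begin{equation}\label{lift}
 i\pd_tu=\kappa\,\hat\C_t\cdot\mathbf L\,u,\qquad u_0=e^{ipq/\hbar}\chi_s(g).
\end{equation}
The left symbol of $\mathrm{tr}\,V(t)$ is $e^{-ipq/\hbar}u_t(q,1)$. Equation \eqref{lift} is a scalar Schr\"odinger equation on $\mathbb R^d\times\mathrm{SU}(2)$. Its characteristics are the solutions of \eqref{eom} in the interaction picture, where $S\n$ is the symbol of $\hbar\mathbf L$ and $g(t)=\Gamma_tg_0$.

\begin{lemma}\label{l2}
Let $a^0$ and the real function $\psi$ range over a bounded subset of $C^\infty(\mathrm{SU}(2))$. Let $\mu\le1$, and let $\lambda=\kappa^2|S|$ be small enough. For $0\le t\le\max I$, the solution of the equation in \eqref{lift} with $u_0=a^0e^{i(pq+S\psi)/\hbar}$ satisfies
\[
 u_t(q,1)=a\,e^{i(pq+w)/\hbar},
\]
where $a,w$ obey \eqref{class}. The phase $pq+w$ is the solution of the Hamilton--Jacobi equation, evaluated at $g=1$. If $(q_0,g_0)$ is the foot of the unique characteristic ending at $(q,1)$, then
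\begin{equation}\label{vv}
 a=a^0(g_0)\Big|\det\frac{\pd(q,g)}{\pd(q_0,g_0)}\Big|^{-1/2}+O(\mu),
\end{equation}
with Haar measure on the group. If $g_0\notin\mathrm{supp}\,a^0$, then $a=O(\mu^\infty)$.
\end{lemma}

The proof is in Appendix \ref{aA}.

\section{Trace formulae with spin-orbit coupling}

\subsection{Weak and intermediate coupling: fixed spin}\label{s41}

Suppose that on each orbit $\gamma$ we can write $\C=c\,\e$, where $\e$ is a smooth unit vector field on the closed curve and $c$ has zeros of order at most $k$. The function $c$ may change sign, and $k=0$ means that it has no zeros. Extend $\e$ to a unit field near $\gamma$, and extend $c$ as $\e\cdot\C$, cut off further away. Let $\Act_\gamma(\beta)$ be the action at energy $E$ of the orbit of $H_0+\beta c$ that continues $\gamma$, and put
\[
 Q_\gamma=\tfrac12\,\Act_\gamma''(0).
\]

\begin{theorem}\label{tGauss}
Fix $s$, $\mu_0>0$ and $\varepsilon>0$. For $\mu\le\mu_0$,
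\begin{equation}\label{gauss}
 \G[\hat H]=\sum_\gamma G_\gamma[H_0]\sum_{m=-s}^{s}
 e^{-im\eta_\gamma+i\mu Q_\gamma m^2}
 +O\big(\hbar^{-\varepsilon}\min\{\mu^{1/2},\kappa^{-1/(k+1)}\}\big).
\end{equation}
In particular the error is $O(\hbar^{1/(2k+4)-\varepsilon})$ over this whole range of couplings.
\end{theorem}

\begin{proof}
\emph{Localization.} The iterated commutators of $\kappa\hat\C_t$ with $\hat X/\sqrt\hbar$ are bounded, because $\kappa\sqrt\hbar$ is. By Duhamel's formula the same holds for $V(t)$. Beals' theorem and \eqref{V} give $|\pd_{t,X}^\alpha v|\le K_\alpha\hbar^{-|\alpha|/2}$ for its symbol. The same bounds hold for the interaction-picture propagator $V_m(t)$ of the scalar operator $\hat H_0+\hbar\kappa m\hat c$.

Apply Lemma \ref{l1}(a) with $\hbar^{-1/2}$ in place of $\kappa$, with $w=0$ and $R\sim\hbar^{-\varepsilon}$. For the contribution of $\gamma$, we may restrict to $|t-T|\le\hbar^{1/2-\varepsilon}$ and multiply on the right by a cutoff to a tube of radius $\hbar^{1/2-\varepsilon}$.

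Split this cutoff into $O(\hbar^{-1/2+\varepsilon})$ pieces $\hat\Pi$, each supported within that radius of a point $X_0\in\gamma$, up to a constant factor. With $\hat Y=(\hat X-X_0)/\sqrt\hbar$, the trace norm of $(1+\hat Y^2)\hat\Pi$ is $O(\hbar^{-K\varepsilon})$. The number of pieces times the length of the time interval is bounded. Thus an error $\rho$ in the norm
\[
 \|A\|_*=\|A(1+\hat Y^2)^{-1}\|,
\]
uniform in $X_0$, changes the trace by $O(\rho\hbar^{-K\varepsilon})$.

\emph{Small $\mu$.} Write $c(t),\e(t)$ for the values at $\phi_t(X_0)$. The generator in \eqref{V} is
\begin{equation}\label{gen}
 \kappa c(t)\,\e(t)\cdot\s+\sqrt\mu\;\s\cdot\hat{\mathbf B}_t,\qquad
 \hat{\mathbf B}_t=\hbar^{-1/2}\,[\hat\C_t-c(t)\e(t)].
\end{equation}
The symbols $\mathbf B_t$ and $\pd_t\mathbf B_t$ are $O(1+|Y|)$, with bounded $Y$-derivatives. By the commutator bounds, all the propagators used here are bounded on the domain of $\hat Y^2$. Dropping the second term of \eqref{gen} therefore costs $O(\sqrt\mu)$ in $\|\cdot\|_*$. Replacing $t$ by $T$ then costs $O(\sqrt\mu\,\hbar^{-\varepsilon})$. The weight becomes $\sum_me^{-im\eta_\gamma}$, which proves the first error bound.

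\emph{Large $\kappa$.} Take $\e(0)$ as the third axis. Let $P_t\in\mathrm{SU}(2)$ be parallel transport along $\e(t)$, with angular velocity $\e\times\dot\e$. Put $\Theta(t)=\int_0^tc\,dt'$ and $V=D(P_t)e^{-i\kappa\Theta\hat s_3}\widetilde V$. The generator of $\widetilde V$ is
\[
 \sqrt\mu\,\hat s_3\,\e(t)\cdot\hat{\mathbf B}_t
 +(e^{i\kappa\Theta}\hat s_+\hat b_t+\mathrm{h.c.}),
\]
where $b_t$ obeys the same bounds as $\mathbf B_t$. Van der Corput's lemma gives $\int_0^te^{i\kappa\Theta}dt'=O(\kappa^{-1/(k+1)})$, uniformly in $t$. Integrate by parts once in Duhamel's formula. The resulting operators grow at most quadratically in $Y$, so dropping the oscillating terms costs $O(\kappa^{-1/(k+1)})$ in $\|\cdot\|_*$.

On the subspace $\hat s_3=m$, the remaining generator of $D(P_t)^{-1}V$ is $\kappa m\,\e(t)\cdot\hat\C_t$. The function $c-\e(t)\cdot\C$ vanishes to second order at $\phi_t(X_0)$, because $\e\cdot d\e=0$. We may therefore replace this generator by that of $V_m$, at a cost $O(\hbar\kappa)=O(1/\kappa)$.

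Finally $D(P_T)=e^{-i\Omega\hat s_3}$, where $\Omega$ is the solid angle enclosed by $\e$. So $\gamma$ contributes
\[
 \sum_me^{-im\Omega}\,G_\gamma[H_0+\hbar\kappa mc]
 +O(\hbar^{-K\varepsilon}\kappa^{-1/(k+1)}).
\]
Use $\Act_\gamma(\beta)=\Act_\gamma(0)-\beta\Theta(T)+Q_\gamma\beta^2+O(\beta^3)$ and $\hbar^2\kappa^3=O(1/\kappa)$. This gives \eqref{gauss} with $\eta_\gamma$ replaced by
\begin{equation}\label{etaad}
 \eta^{ad}_\gamma=\kappa\Theta(T)+\Omega .
\end{equation}
The same argument with $\mathbf B=0$ and $s=1/2$ shows that $\cos(\eta_\gamma/2)$ and $\cos(\eta^{ad}_\gamma/2)$ differ by $O(\kappa^{-1/(k+1)})$. The sum over $m$ is a polynomial in this cosine with bounded coefficients, so the replacement is harmless. Renaming $\varepsilon$ completes the proof.
\end{proof}

The signed function $c$ appears where one might expect $|\C|$. This is the spin-flip rule proposed by Frisk and Guhr \cite{FG}, which is thus correct for bounded $\mu$.

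\subsection{Adiabatic regime: arbitrary spin}\label{s42}

Now suppose that $\C\ne0$ on the orbits, and put $\e=\C/|\C|$. The curves $\e(\gamma)$ miss some point of the sphere, which we take as the south pole. Let $\theta,\varphi$ be the polar angles of $\e$. Our convention is $\{q,p\}=1$.

\begin{theorem}\label{tAd}
For each $\delta>0$ there is $\lambda_0>0$ such that, for all $s$ and $\kappa$ with $\kappa\ge\hbar^{-\delta}$ and $\hbar\kappa j\le\lambda_0$,
\begin{equation}\label{pol}
 \G[\hat H]=\sum_\gamma\sum_{m=-s}^sG_\gamma[h_m]+O(\hbar j).
\end{equation}
The real symbols $h_m$ are polynomials in $m$ and $s(s+1)$, found by a finite recursion. Near the orbits, with $\Lambda_m=H_0+\hbar\kappa m|\C|$,
\begin{align}
 h_m={}&\Lambda_m+\hbar m(1-\cos\theta)\{\varphi,\Lambda_m\}\nonumber\\
 &-\frac{\hbar^2\kappa}4\,[s(s+1)-m^2]\,|\C|\,
 \epsilon_{abc}\,e_a\{e_b,e_c\}+O(\hbar j/\kappa).\label{hm}
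\end{align}
\end{theorem}

The proof is in Appendix \ref{aB}. The error in \eqref{pol} tends to zero, since $\hbar j\le\lambda_0/\kappa$. The second term of \eqref{hm} gives the Berry phase and the third gives the no-name phase. At fixed $s$ and $\hbar\kappa$ these are the terms of \cite{LF}; what the theorem adds is uniformity in both parameters. Dropping the remainder of \eqref{hm} changes each term of \eqref{pol} by $O(j/\kappa)$.

\subsection{The extended phase space: all spins at once}\label{s43}

Here nothing is assumed about the zeros of $\C$. We require instead the nonresonance condition
\begin{equation}\label{nonres}
 \sin(\eta_\gamma/2)\ge\delta>0\quad\text{for all }\gamma .
\end{equation}
It keeps the orbits uniformly isolated in the spin direction, as a Gutzwiller amplitude requires.

We first find the periodic orbits of \eqref{eom} at energy $E$ when $\lambda=\kappa^2|S|$ is small. The spin displaces the orbital motion by $O(\lambda/\kappa)$. By nondegeneracy, an orbit with period in $\mathrm{supp}\,f$ lies within $O(\lambda/\kappa)$ of some $\gamma$.

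Near $\gamma$, use $Y=\kappa(X-\phi_t(X_0))$ with $X_0\in\gamma$, and refer $\n$ to the frame that precesses along $\gamma$. In these variables \eqref{eom} is locally bounded with all derivatives in $(Y,\n,\kappa^2S)$, uniformly in $\kappa$. So is the Poincar\'e map, since the return time varies on the scale $1/\kappa$.

At $S=0$ this map has exactly two fixed points, $Y=0$ and $\n=\pm\ax$. Its linearization is block triangular, with diagonal blocks $\widetilde M_\gamma$ and a rotation by $\pm\eta_\gamma$. By \eqref{nonres}, the implicit function theorem applies uniformly.

We obtain a family of orbits $\gamma^S$, smooth through $S=0$, on which $\n(0)=\ax(\Gamma_T)$. The orbits with spin length $|S|$ are exactly the $\gamma^{\pm S}$. Their periods $T(S)$, angles $\eta(S)$ and determinants $\det(\widetilde M(S)-1)$ have bounded derivatives in $\kappa^2S$. Here $\widetilde M(S)$ is the $2d$-dimensional stability matrix in the extended phase space. The action is
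\begin{equation}\label{act}
 \Act(S)=\oint p\,dq+S\Big(\kappa\oint\n\cdot\C\,dt-\eta(S)\Big).
\end{equation}
Modulo $4\pi$, the bracket is the solid-angle term in the action of \cite{PZ}.

\begin{theorem}\label{tEPS}
For each $\delta>0$ there are $\lambda_0,K>0$ with the following property. For all $\hbar$, $\kappa\ge1$ and $s$ satisfying \eqref{nonres} and $\hbar\kappa^2(s+\frac12)\le\lambda_0$,
\begin{equation}\label{eps}
 \Bigg|\,\G[\hat H]-\sum_\gamma\sum_\pm
 \frac{f(T)\,T_{ppo}\;e^{i\Act/\hbar-i\pi(\sigma_\gamma\mp1)/2}}
 {|\det(\widetilde M-1)|^{1/2}}\Bigg|\le K\hbar\kappa^2 ,
\end{equation}
where $T$, $T_{ppo}$, $\Act$ and $\widetilde M$ are those of $\gamma^S$ with $S=\pm\hbar(s+\frac12)$.
\end{theorem}

\begin{proof}
\emph{Reduction to two phases.} Split $\chi_s$ with a smooth cutoff that vanishes near $\pm1$ and equals $1$ where $\sin(\eta/2)\ge\delta/2$. Use \eqref{weyl} on this part and \eqref{kir} on the rest. Lemma \ref{l2} applies to every resulting exponential, with $|S|=\hbar j$ and $\lambda=\mu j$. Their total weight is $O(j)=O(1/\mu)$.

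By Lemma \ref{l1}(a), only points $(t,X)$ within $Kr/\kappa$ of some $\{T\}\times\gamma$ matter, up to $O(\mu^\infty)$. There the angle of $g_0=\Gamma_t^{-1}$ differs from $\eta_\gamma$ by $O(r+\lambda)$. For small $r$ and $\lambda$, the terms from \eqref{kir} are thus $O(\mu^\infty)$.

Two terms remain, with
\[
 S=\pm\hbar j,\qquad \psi=-\eta,\qquad a^0=\frac{\pm i}{2\sin(\eta/2)} .
\]
By Lemma \ref{l1}(b), each equals its leading stationary-phase term up to $O(\mu)$. It remains to identify that term. This involves only identities between classical quantities, so no further uniformity is needed.

\emph{The spin determinant.} Differentiating $\cos(\eta/2)=\frac12\mathrm{tr}\,g$ gives $iL_a\eta=\nu_a$. A characteristic therefore starts with spin $-S\ax(g_0)=S\ax(g_0^{-1})$. It ends at $g=1$ precisely when $g_0^{-1}=\Gamma_t$. Its initial direction $\n=\n(t,X)$ thus solves
\[
 \n=\ax(\Gamma_t(X,\n)),
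\]
and the spin is periodic: $\n(t)=\n$.

The Jacobian in \eqref{vv} factorizes as
\[
 \det\frac{\pd q}{\pd q_0}\Big|_{g=1}\cdot\det\frac{\pd g}{\pd g_0}\Big|_{q_0}.
\]
The first factor gives the amplitude of a unitary Fourier integral operator. For the second, differentiate $g=\Gamma_t(X,\ax(g_0^{-1}))g_0$ at $g=1$ and use $\det(1-AB)=\det(1-BA)$. Its modulus is $|\det(1-\pd_\n\ax(\Gamma_t))|$, taken on the tangent plane of the sphere.

Let $M_{nn}=\pd\n(t)/\pd\n$ at fixed $X$. A rotation fixes its axis, so for every initial direction
\[
 \n-\n(t)=[1-\mathsf R(\Gamma_t)]\,[\n-\ax(\Gamma_t)].
\]
Differentiating where the last bracket vanishes gives
\[
 \det(1-M_{nn})=4\sin^2(\eta/2)\,\det(1-\pd_\n\ax(\Gamma_t)).
\]
Hence $a$ is $\pm i\,|\det(1-M_{nn})|^{-1/2}$ times the unitary amplitude, up to $O(\mu)$.

\emph{The orbital determinant.} After composition with $U_0(t)$, the canonical map $\Psi_t$ sends $X$ to the end point of the trajectory of \eqref{eom} starting at $(X,\n(t,X))$. In suitable linear canonical coordinates it has a generating function $W_t(q,p)$, and the phase of the trace is $W_t-pq+Et$. Up to signs and order, the gradient of this phase is
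\[
 F(X,t)=\big(\Psi_t(X)-X,\ \mathcal H(X,\n(t,X))-E\big).
\]
The critical curve is therefore $\gamma^S$. The critical value is \eqref{act}: the motion on the group contributes $\kappa S\oint\n\cdot\C\,dt$, and the initial phase contributes $-S\eta$.

Choose an orbital covector $l$ and an orbital vector $u$ with $l(\dot X)=1$ and $\omega(\dot X,u)=1$, where $\omega$ is the symplectic form. Define the bordered determinant
\[
 \Delta(F)=\det\begin{pmatrix}dF&u\\ l&0\end{pmatrix},
\]
padding $l$ and $u$ with zeros. When the critical curve is parametrized by time, the transverse Hessian has determinant $\pm\Delta(F)\det\pd_q\pd_pW$. The last factor comes from changing variables from $(q,p)$ to $X$, and it cancels the unitary amplitude. The density along the orbit is thus $|\det(1-M_{nn})\Delta(F)|^{-1/2}$.

Now $F$ arises from
\[
 F^{ext}(X,\n,t)=(X(t)-X,\ \n(t)-\n,\ \mathcal H-E)
\]
by solving the middle equation for $\n$. Schur's formula gives
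\[
 |\det(1-M_{nn})\,\Delta(F)|=|\Delta(F^{ext})| .
\]
Split the tangent space into the flow direction, $u$, and $\ker l\cap\ker d\mathcal H$, noting that $|d\mathcal H(u)|=1$. In $\Delta(F^{ext})$ the rows $l$ and $d\mathcal H$ remove the first two directions from the columns. The columns $\pd_t$ and $u$ remove them from the rows. What is left is $\pm\det(\widetilde M(S)-1)$.

Integration along the orbit gives the factor $T_{ppo}$. No determinant vanishes as $S\to0$, so the constant phase is the same as at $S=0$. There it is $\pm i\,e^{-i\pi\sigma_\gamma/2}$, by \eqref{gutz}.
\end{proof}

The formula of \cite{PZ} uses spin length $\hbar s$ and adds the Solari--Kochetov phase, which is $\mp\eta/2$ in our notation. It obeys the same estimate. Indeed, the Hamilton--Jacobi equation gives $\pd_Sw=\psi(g_0)$, so $\Act'(S)=-\eta(S)$. Since $\eta'(S)=O(\kappa^2)$,
\[
 \Act(\pm\hbar j)/\hbar=\Act(\pm\hbar s)/\hbar\mp\tfrac12\eta(\pm\hbar s)+O(\mu).
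\]
The two amplitudes also differ by $O(\mu)$.

\subsection{Ranges of validity}\label{s44}

(i) \emph{Small $\mu j$.} The extended phase space is accurate to $O(\mu)$. Expanding \eqref{eps} at $S=0$ returns the Bolte--Keppeler factor $\chi_s$, with error $O(\mu j^2)$. The coupled dynamics thus improves the error bound by a factor $j^2$. It can affect the leading term once $s\sim\mu^{-1/2}$, long before the usual large-spin limit.

(ii) \emph{Fixed $s$, bounded $\mu$.} The modulation factor is the sum in \eqref{gauss}, whether or not the orbit is resonant. Both $\chi_s$ and the extended-phase-space formula can be wrong here, although $\hbar\kappa\to0$ (Sec.\ \ref{s51}).

(iii) \emph{No mode conversion.} If $j\le\hbar^{-1+3\delta}$, Theorems \ref{tAd} and \ref{tEPS} overlap at $\kappa=\hbar^{-\delta}$. Together they cover all couplings up to $\lambda_0/(\hbar j)$, except resonant ones below $\hbar^{-\delta}$.

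(iv) \emph{No mode conversion, fixed $s$.} One formula covers the whole range $1\le\kappa\le\lambda_0/(\hbar j)$, resonances included. Put $d_{\gamma m}=\langle m|D(\Gamma_T)|m\rangle\,e^{im\eta_\gamma^{ad}}$, with $c=|\C|$ in \eqref{etaad} and $|m\rangle$ polarized along $\e$ at the starting point. Then
\[
 \G[\hat H]=\sum_\gamma\sum_md_{\gamma m}\,G_\gamma[h_m]+O(\hbar^{1/4-\varepsilon}),
\]
keeping only the explicit terms of \eqref{hm}. For $\kappa\ge\hbar^{-1/4}$ this is Theorem \ref{tAd}, because $d_{\gamma m}=1+O(1/\kappa)$. For smaller $\kappa$ we have $G_\gamma[h_m]=G_\gamma[H_0]e^{-im\eta_\gamma^{ad}}+O(\mu)$, and it follows from Theorem \ref{tGauss}.

\section{Applications}\label{s5}

\subsection{Displaced oscillator: the error bound is sharp}\label{s51}

Take $d=1$, $H_0=(q^2+p^2)/2$ and $\C=(0,0,1+q)$, and let $I$ contain only the period $2\pi$. The levels are
\[
 \hbar(n+\tfrac12)+\hbar\kappa m-\tfrac12\hbar^2\kappa^2m^2 .
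\]
Poisson summation gives the modulation factor $\sum_me^{-2\pi i\kappa m+i\pi\mu m^2}$. This agrees with \eqref{gauss}, since $Q=\pi$.

Choose $s=1/2$ and $\kappa\in\frac14+2\mathbb N$, so that $\eta_\gamma=\pi/2$. The classical spin rotates in one period by $\pi/2-2\pi\kappa^2Sn_3$. For $\mu<1/4$ and $|S|\le\hbar$, the only periodic orbits in the window are therefore $n_3=\pm1$, and both are nondegenerate. For them
\[
 \Act(S)=2\pi E-\tfrac\pi2S+\pi\kappa^2S^2,\qquad
 |\det(\widetilde M-1)|^{1/2}=2\sin(\tfrac\pi4-\pi\kappa^2S).
\]
The resulting modulation factors are
\[
\begin{array}{ll}
 \text{exact:}&\sqrt2\,e^{i\pi\mu/4},\\[3pt]
 \text{Bolte--Keppeler:}&\sqrt2,\\[3pt]
 \text{formula of \cite{PZ}:}&\sqrt2\,e^{3i\pi\mu/4}\cos(\pi\mu/2)/\cos\pi\mu,\\[3pt]
 \text{formula \eqref{eps}:}&\sqrt2\,e^{i\pi\mu}\cos\pi\mu/\cos2\pi\mu .
\end{array}
\]
The error in Theorem \ref{tEPS} is thus of order exactly $\mu$. If $\hbar\to0$ at fixed $\mu\in(0,1/4)$, it does not tend to zero. The claim of \cite{PZ} that the formula holds at finite spin for all couplings is therefore false.

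\subsection{Jaynes--Cummings model: the no-name phase}

Keep $H_0$, and take $\C=(2q,-2p,b)$ with $b>0$, $s=1/2$ and $\bar\kappa=\hbar\kappa$ small and fixed. Put $\rho=(2E+\bar\kappa^2+b^2/4)^{1/2}$. On the orbit of $\Lambda_m$,
\[
 |\C|=2\rho-4m\bar\kappa,\qquad T=\pi|\C|/\rho,\qquad
 \Act=2\pi(E+\bar\kappa^2-2m\bar\kappa\rho).
\]
By \eqref{hm}, the Berry phase is $-2\pi m(1-b/|\C|)$ and the no-name phase is $-\pi\bar\kappa b/(\rho|\C|)$. With the Maslov phase $-\pi$, they add up to $\pi mb/\rho$ modulo $2\pi$.

The exact trace formula \cite{AB,PZ} has the phase
\[
 2\pi\Big[\frac{E+\bar\kappa^2}\hbar
 -2m\sqrt{\kappa^2\rho^2-\kappa b/2+1/4}\,\Big]
 =\frac\Act\hbar+\frac{\pi mb}\rho+O(\hbar).
\]
The two agree, and the no-name term is needed for the agreement.

\subsection{Rashba quantum dot: the energy shift}

In oscillator units the dot studied in \cite{PZ} has the Hamiltonian
\[
 \tfrac12\sum_{i=1}^2(\hat p_i^2+\omega_i^2\hat q_i^2)
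 +2\alpha(\hat s_2\hat p_1-\hat s_1\hat p_2).
\]
We take $\omega_1/\omega_2$ irrational. For $s=1/2$, $\alpha$ is the parameter $\tilde\kappa$ of that paper. At a high energy $\mathcal E$, rescaling $q,p$ by $\sqrt{\mathcal E}$ gives \eqref{H} with
\[
 \hbar=1/\mathcal E,\qquad \C=(-p_2,p_1,0),\qquad \mu=4\alpha^2 .
\]
The high-energy limit therefore lies exactly at the threshold. The numerical example of \cite{PZ}, with $\alpha=0.67$, has $\mu\approx1.8$.

On the libration along the first axis, $\e$ is constant and $c=p_1$ has simple zeros. Hence $k=1$ and $\eta_\gamma=0$. Completing the square in $H_0+\beta p_1$ gives $Q_\gamma=T/2$. The same holds for the other libration. The modulation factor is $\sum_me^{2i\alpha^2m^2T}$, and Theorem \ref{tGauss} gives
\[
 \G(\mathcal E)=\sum_{m=-s}^s\G_0(\mathcal E+2\alpha^2m^2)+O(\mathcal E^{-1/6+\varepsilon}),
\]
where $\G_0$ belongs to the spinless oscillator.

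For $s=1/2$ the unperturbed shell pattern is shifted by $-\alpha^2/2$, with unchanged amplitudes. This is the shift observed in \cite{PZ}, and it confirms the expectation of \cite{BAPZ} for every fixed $\alpha$ at high energy. For higher spin the pattern splits into one shifted copy for each value of $|m|$.

\section{Conclusion}

The trace formula in the extended phase space does not require a large spin. For nonresonant orbits and small $\hbar\kappa^2j$, its error is $O(\hbar\kappa^2)$ whatever the spin, and this order cannot be improved. When $\hbar\kappa^2$ is of order one or larger, the discreteness of the polarization $m$ matters, and \eqref{gauss} or \eqref{pol} applies instead.

Our theorems do not treat degenerate orbits of $H_0$, spin resonances at large spin and moderate coupling, or mode conversion with $\hbar\kappa^2\to\infty$. They also keep the interaction energy $\hbar\kappa j$ below a small constant.

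\appendix

\section{Uniform WKB solution on the group}\label{aA}

We prove Lemma \ref{l2}. Fix $X_0$, and let $\Gamma_t^0$ be the precession matrix along $\phi_t(X_0)$. Put $(q,p)=X_0+(y,\xi)/\kappa$ and $g=\Gamma^0_tg'$, and remove the plane wave belonging to $X_0$. The problem becomes
\begin{gather}
 i\mu\,\pd_tu=\mathbf B_t^w(y,-i\mu\pd_y)\cdot\mu\mathbf L\,u,\qquad
 u_0=a^0e^{i(\xi y+\kappa^2S\psi)/\mu},\label{scaled}\\
 \mathbf B_t(Y)=\kappa\,\mathsf R(\Gamma_t^0)^{-1}
 [\C_t(X_0+Y/\kappa)-\C(\phi_t(X_0))].\nonumber
\end{gather}
All $Y$-derivatives of $\mathbf B_t$ of positive order are bounded, uniformly in $\kappa$ and $X_0$. The Egorov correction contributes $O(\kappa\hbar^2)=O(\mu^2)$ to $\mathbf B_t$, and the rest vanishes at $Y=0$. So \eqref{scaled} is an ordinary semiclassical problem with Planck constant $\mu$. We take the Egorov correction into the higher transport equations.

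\subsection{The approximate solution}

The symbol of $\mu\mathbf L$ has conserved length $O(\lambda)$ along the characteristics, so $\dot Y=O(\lambda)$. At $S=0$ the projected flow fixes $y$ and multiplies $g'$ on the left by a group element depending on $(t,y,\xi)$. This is a volume-preserving diffeomorphism. It remains a diffeomorphism for small $\lambda$, so no caustics form.

The Hamilton--Jacobi and transport equations therefore have solutions that are bounded, on bounded sets, with all derivatives in $(y,\xi,g',\kappa^2S)$. The operation $\kappa^{-1}\pd_t$ preserves the bounds on $\mathbf B_t$ and $\Gamma_t^0$, and hence the bounds on these solutions. Since $w=0$ at $S=0$, we obtain \eqref{class}.

The $iL_a$ are divergence-free vector fields, and we use Weyl quantization in $y$. There is thus no subprincipal term, and the leading amplitude is \eqref{vv}. All the amplitudes vanish on characteristics that start outside $\mathrm{supp}\,a^0$.

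In the original variables these equations do not depend on $X_0$, so the local solutions fit together. A long enough truncation of the WKB series has the exact initial value. Its residual is $O(\mu^N)$ uniformly in $y$, together with its derivatives $\mu\pd_y$ and $\mu\mathbf L$.

\subsection{The error}

The propagator of \eqref{scaled} is unitary and commutes with $\mathbf L^2$. The derivatives of $\mathbf B_t$ are bounded. By Duhamel's formula, a $k$-fold commutator of the propagator with $y$ and $\mu\pd_y$ is thus bounded by $K(1+\mu^2\mathbf L^2)^{k/2}$.

The propagator is therefore uniformly bounded between semiclassical Sobolev spaces with polynomial weights in $y$, with a finite loss of derivatives on the group. A decaying weight makes the residual square integrable. By Duhamel's formula the error is $O(\mu^{N-1})$ in these spaces.

Sobolev's inequality gives pointwise bounds near $y=0$, with the loss of a fixed power of $\mu$. Derivatives in $\xi$ are handled by differentiating the equation for the error, and derivatives $\kappa^{-1}\pd_t$ by using \eqref{lift}. Since $N$ and $X_0$ are arbitrary, the error can be absorbed into $a$. \qed

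\section{Adiabatic normal form for arbitrary spin}\label{aB}

We prove Theorem \ref{tAd}.

\subsection{Localization}

Let $\psi$ be a real symbol, bounded with all derivatives, and put $W=\exp(N|\log\hbar|\,\hat\psi)$. The commutator expansion gives
\[
 \|W\hat\C_tW^{-1}-\hat\C_t\|\le KN\hbar|\log\hbar|\,\sup|\nabla\psi|+o(\hbar).
\]
By \eqref{V} and Gronwall's inequality, $\|WV(t)W^{-1}\|\le2\hbar^{-KN\lambda_0\sup|\nabla\psi|}$ for small $\hbar$. Take $\psi=1$ near one compact set and $\psi=0$ near another. It follows that $V(t)$ couples the two sets only by $O(\hbar^\infty)$ if their distance exceeds $K'\lambda_0$.

Only points with $|H_0-E|$ and $|\phi_t(X)-X|$ of order $\lambda_0$ can therefore contribute to the trace. These lie in thin tubes about the orbits, and the evolution stays in slightly larger tubes. For small $\lambda_0$ we may thus change $\C$ outside a fixed neighbourhood of the orbits.

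Near the orbits, $\e$ is obtained from the third axis by the rotation with the smooth vector $\boldsymbol\vartheta=\theta(-\sin\varphi,\cos\varphi,0)$. Cut off $\boldsymbol\vartheta$, and extend $|\C|$ to a positive function that is constant at infinity. This defines the modified field.

\subsection{The recursion}

Let $\A_k$ consist of the finite sums of terms
\[
 \kappa^{-a}\hbar^b\,\hat F\,\s^\alpha,\qquad
 a\ge0,\quad b\ge\max(1,|\alpha|),\quad a+b\ge k .
\]
Here $F$ is a constant plus a Schwartz function, bounded in $\hbar$ and independent of $s$ and $\kappa$. We call $a+b$ the weight. Since $\hbar j\le1/\kappa$, an element of $\A_k$ has norm $O(\hbar j\kappa^{1-k})$, \emph{uniformly in the spin}.

A spin commutator lowers the degree in $\s$ by one, and an orbital commutator supplies a factor $\hbar$. Hence
\begin{equation}\label{filt}
 \frac i\hbar[\A_k,\A_l]\subset\A_{k+l-1},\qquad
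 \frac i\hbar[\kappa^{-1}\hat H_0,\A_l]\subset\A_{l+1}.
\end{equation}
In the first inclusion only the spin commutator contributes at the lowest weight.

First conjugate $\kappa^{-1}\hat H$ by $e^{iG_1/\hbar}$, where $G_1=\hbar\,\s\cdot\hat{\boldsymbol\vartheta}$. At each weight, the Heisenberg equation for this conjugation is a pointwise rotation of polynomials in $\s$, with a source from lower weights. Solve these linear equations in turn up to weight $N$. Duhamel's formula bounds the remainder by $O(\kappa^{-N})$. The result is $\kappa^{-1}\hat H_0+\hbar\hat s_3\widehat{|\C|}$ plus an element of $\A_2$.

Suppose that all terms of weight below $k$ commute with $\hat s_3$, where $k\ge2$. Split the symbol of weight $k$ as $\sum_nR_n$, with $[\hat s_3,R_n]=nR_n$. Let $G_k\in\A_k$ be the self-adjoint operator with symbol
\[
 \sum_{n\ne0}\frac{R_n}{in|\C|}.
\]
By \eqref{filt}, conjugation by $e^{iG_k/\hbar}$ cancels $\sum_{n\ne0}R_n$ and otherwise changes only higher weights. The Taylor remainders are bounded by unitarity.

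After $N$ steps, $\hat H$ is unitarily equivalent, up to $O(\kappa^{1-N})$, to an operator commuting with $\hat s_3$. A polynomial in $\s$ that commutes with $\hat s_3$ is a polynomial in $\hat s_3$ and $\s^2$. This operator is therefore $\bigoplus_m\hat h_m$, with $h_m-H_0=O(\lambda_0)$ in every $C^l$ norm.

Because $\kappa\ge\hbar^{-\delta}$, the remainder is as high a power of $\hbar$ as we wish. By the min-max principle so are the shifts of the eigenvalues. The number of levels grows only polynomially, so the change of $\G$ is $O(\hbar)$ for large $N$. Applying \eqref{gutz} to each of the $2j$ operators $\hat h_m$ proves \eqref{pol}.

\subsection{The first terms}

Weights three and higher contribute $O(\hbar j/\kappa)$ to $h_m$. At fixed $s$ and $\hbar\kappa$, weight $k$ contributes at order $\hbar^{k-1}$. The weight-two term is therefore the first-order term of \cite{LF},
\[
 -i\hbar\,u^\dagger\{u,\Lambda_m\}
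 -\frac{i\hbar}2\sum_{\alpha,\beta}(H-\Lambda_m)_{\alpha\beta}\{\bar u_\alpha,u_\beta\},
 \qquad u=e^{-i\s\cdot\boldsymbol\vartheta}|m\rangle ,
\]
where $H$ is the matrix symbol of \eqref{H}. The identity $-iu^\dagger du=m(1-\cos\theta)\,d\varphi$ gives the Berry term of \eqref{hm}.

The sum is invariant under changes of phase and constant rotations, so we evaluate it where $\e$ is the third axis. There, with $z=e_1+ie_2$,
\[
 du=\tfrac12(dz\,\hat s_--d\bar z\,\hat s_+)|m\rangle,\qquad
 H-\Lambda_m=\hbar\kappa|\C|(\hat s_3-m).
\]
Since $\|\hat s_\pm|m\rangle\|^2=s(s+1)-m^2\mp m$, the sum equals
\[
 -i\hbar\kappa|\C|\,[s(s+1)-m^2]\,\{e_1,e_2\}.
\]
At this point $\{e_1,e_2\}=\frac12\epsilon_{abc}e_a\{e_b,e_c\}$, which gives the no-name term of \eqref{hm}. \qed

\begin{thebibliography}{99}

\bibitem{BK} J. Bolte and S. Keppeler, Phys. Rev. Lett. \textbf{81}, 1987 (1998); Ann. Phys. (N.Y.) \textbf{274}, 125 (1999).

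\bibitem{LF} R. G. Littlejohn and W. G. Flynn, Phys. Rev. A \textbf{44}, 5239 (1991); \textbf{45}, 7697 (1992).

\bibitem{FG} H. Frisk and T. Guhr, Ann. Phys. (N.Y.) \textbf{221}, 229 (1993).

\bibitem{GU} V. Guillemin and A. Uribe, J. Differential Geom. \textbf{32}, 315 (1990); M. E. Taylor and A. Uribe, J. Funct. Anal. \textbf{110}, 1 (1992).

\bibitem{RAT} A. D. Ribeiro, M. A. M. de Aguiar and A. F. R. de Toledo Piza, J. Math. Phys. \textbf{48}, 112103 (2007).

\bibitem{BG} J. Bolte and R. Glaser, Ann. Henri Poincar\'e \textbf{6}, 625 (2005).

\bibitem{GLT} O. Gat, M. Lein and S. Teufel, Ann. Henri Poincar\'e \textbf{15}, 1967 (2014).

\bibitem{PAMB} M. Pletyukhov, Ch. Amann, M. Mehta and M. Brack, Phys. Rev. Lett. \textbf{89}, 116601 (2002).

\bibitem{BGK} J. Bolte, R. Glaser and S. Keppeler, arXiv:nlin/0208031; reply by the authors of \cite{PAMB}, arXiv:nlin/0209028.

\bibitem{PZ} M. Pletyukhov and O. Zaitsev, J. Phys. A \textbf{36}, 5181 (2003), arXiv:nlin/0302011.

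\bibitem{Z} O. Zaitsev, J. Phys. A \textbf{35}, L721 (2002).

\bibitem{Cr} S. C. Creagh, J. Phys. A \textbf{26}, 95 (1993).

\bibitem{SPG} M. Stone, K.-S. Park and A. Garg, J. Math. Phys. \textbf{41}, 8025 (2000); M. Pletyukhov, arXiv:cond-mat/0304114.

\bibitem{PST} G. Panati, H. Spohn and S. Teufel, Adv. Theor. Math. Phys. \textbf{7}, 145 (2003).

\bibitem{BCL} M. Brack, S. C. Creagh and J. Law, Phys. Rev. A \textbf{57}, 788 (1998).

\bibitem{BAPZ} M. Brack, Ch. Amann, M. Pletyukhov and O. Zaitsev, arXiv:nucl-th/0309006.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis} (AMS, Providence, 2012).

\bibitem{Gu} M. C. Gutzwiller, J. Math. Phys. \textbf{12}, 343 (1971); E. Meinrenken, Rep. Math. Phys. \textbf{31}, 279 (1992); M. Combescure, J. Ralston and D. Robert, Commun. Math. Phys. \textbf{202}, 463 (1999).

\bibitem{AB} Ch. Amann and M. Brack, J. Phys. A \textbf{35}, 6009 (2002).

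\end{thebibliography}

\end{document}
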